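\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\data}{\mathrm{data}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}

\title{Weighted gradient estimates for quasilinear parabolic equations\\ without going below the natural exponent}
\author{Claude}
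\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Adimurthi and Byun on $L^q_w$ gradient bounds, with $q\ge p$ and $w\in A_{q/p}$, for parabolic equations of $p$-Laplacian type on Reifenberg flat domains. It uses no Lipschitz truncation and no estimate below the natural exponent. We cover the level sets of the weight by intrinsic Whitney cylinders, and show that the energies of these cylinders can be summed although their shapes vary. The resulting estimate is homogeneous, and its constant does not depend on the length of the time interval.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns weighted Calder\'on--Zygmund estimates for the problem
\begin{equation}\label{main}
\left\{\begin{array}{ll}
u_t-\dv\cA(x,t,\nabla u)=\dv(|\bff|^{p-2}\bff)&\text{in }\Om_T:=\Om\times(-T,T),\\
u=0&\text{on }\partial_p\Om_T.
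\end{array}\right.
\end{equation}
Here $\Om\subset\RR^n$ is a bounded domain, $n\geq2$, $p>\frac{2n}{n+2}$, $\partial_p$ denotes the parabolic boundary, and $\cA(x,t,\xi)$ behaves like $|\xi|^{p-2}\xi$.

The unweighted theory begins with the result of Acerbi and Mingione \cite{AM},
\[
|\bff|\in L^q_{loc}\quad\Longrightarrow\quad|\nabla u|\in L^q_{loc}\qquad\text{for }q\ge p.
\]
Global versions on Reifenberg flat domains are due to Byun, Ok and Ryu \cite{BOR} and, for coefficients that are only measurable in time, to Bui and Duong \cite{BD}. The weighted implication
\[
|\bff|\in L^q_w(\Om_T)\quad\Longrightarrow\quad|\nabla u|\in L^q_w(\Om_T)\qquad\text{for }w\in A_{q/p}
\]
was proved for $q>p$ by Byun and Ryu \cite{BR}, and for all $q\geq p$ by Adimurthi and Byun \cite{AB}.

These proofs integrate an inequality for the level sets of $|\nabla u|$, and at $q=p$ the integral diverges logarithmically. The remedy in \cite{AB} is to rebuild the comparison theory at an exponent $p-\beta$. This takes a parabolic Lipschitz truncation in the manner of \cite{KL2}, local and global estimates in $L^{p-\beta}$, and the higher integrability of very weak solutions up to the boundary. The elliptic result \cite{AP} and the variable exponent result \cite{ABP} also go below the natural exponent.

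\emph{We show that none of this is needed if one integrates over the level sets of the weight.} For $w\in A_1$, some $\eta>0$ and all large $\Gamma$, we prove
\begin{equation}\label{idea}
\int_{\{w>\Gamma\tau\}}|\nabla u|^p\le C\,\Gamma^{-1-\eta/2}\int_{\{w>\tau\}}|\nabla u|^p+C_\Gamma\int_{\{w>\tau\}}|\bff|^p\qquad\text{for all }\tau>0.
\end{equation}
Integration in $\tau$ gives the case $q=p$, and extrapolation gives the rest. The reason for \eqref{idea} is that $\{w>\Gamma\tau\}$ fills a fraction $O(\Gamma^{-1-\eta})$ of a Whitney cylinder of $\{w>\tau\}$, and the energy cannot concentrate on so small a set unless $\bff$ is large. When $p\ne2$, each Whitney cylinder must have its own intrinsic shape, so bounded overlap is not available. \emph{The key observation, Lemma \ref{cover}, is that the energies of these cylinders can still be summed.}

The only regularity result we quote is the approximation lemma at the exponent $p$ from \cite{BOR,BD}, whose ingredients are also used in \cite{AB}. No Calder\'on--Zygmund theorem is assumed, with or without weights. The unweighted $L^{p-\beta}$ estimate \cite[Theorem 3.1]{AB} is a separate result, which we neither use nor reprove.

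Several ideas come from earlier work. Sorting by the size of the weight is how Chang, Wilson and Wolff \cite{CWW} bound the square function from $L^2(Mw)$ to $L^2(w)$. Other real-variable approaches to weighted gradient estimates, for elliptic equations, are in \cite{Shen,SWW}. Step 1 of Lemma \ref{tail} is the stopping time argument of \cite{KL1,AM}. Coverings by intrinsic cylinders whose scaling varies from point to point appear in \cite{Sch,GS} and, in Whitney form, in \cite{KKS}. The last step of Lemma \ref{cover} is the usual device for sparse families, and the extrapolation is Rubio de Francia's; see \cite{CMP}. For unweighted global estimates with a reduced scaling deficit, and none when $p\le2$, see \cite{BBKOS}.

Section \ref{sec2} fixes the assumptions and notation, and Section \ref{sec3} states the theorem. Section \ref{sec4} shows that the energy does not concentrate inside one intrinsic cylinder. Section \ref{sec5} contains the covering, and Section \ref{sec6} finishes the proof.

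\section{Preliminaries}\label{sec2}

A \emph{cylinder} is any set $Q_{\rho,s}(z)=B_\rho(x)\times I_s(t)$, where $z=(x,t)$, $I_s(t)=(t-s,t+s)$, and $\rho,s>0$ are unrelated. Centres at the origin are omitted.

\subsection{Assumptions on the nonlinear structure}
The Carath\'eodory field $\cA:\RR^{n+1}\times\RR^n\to\RR^n$ is differentiable in $\xi\neq0$, vanishes at $\xi=0$, and satisfies
\begin{equation}\label{structure}
\begin{aligned}
\langle\cA(z,\xi)-\cA(z,\xi'),\xi-\xi'\rangle&\ge\Lambda_0\,(|\xi|^2+|\xi'|^2)^{\frac{p-2}2}|\xi-\xi'|^2,\\
|\cA(z,\xi)-\cA(z,\xi')|&\le\Lambda_1\,(|\xi|^2+|\xi'|^2)^{\frac{p-2}2}|\xi-\xi'|.
\end{aligned}
\end{equation}
We write $\data=(n,p,\Lambda_0,\Lambda_1)$.

\subsection{Smallness assumption}
For a ball $B\subset\RR^n$ put
\[
\Theta_B(x,t)=\sup_{\xi\ne0}|\xi|^{1-p}\Big|\cA(x,t,\xi)-\fint_B\cA(x',t,\xi)\,dx'\Big|.
\]
\begin{definition}\label{vanishing}
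The pair $(\cA,\Om)$ is \emph{$(\gamma,S_0)$-vanishing} if, for every $0<\rho\le S_0$:
\begin{itemize}
\item[(i)] $\fint_{Q_{\rho,s}(x,t)}\Theta_{B_\rho(x)}\le\gamma$ for all $(x,t)\in\RR^{n+1}$ and $0<s\le S_0^2$;
\item[(ii)] each point of $\partial\Om$ is the origin of an orthonormal coordinate system in which
\[
B_\rho\cap\{x_n>\gamma\rho\}\subset B_\rho\cap\Om\subset\{x_n>-\gamma\rho\}.
\]
\end{itemize}
\end{definition}
Since $\Theta_B\le2\Lambda_1$, replacing the mean in (i) by a higher power mean only changes the value of $\gamma$. Splitting a long time interval into equal pieces shows that (i) holds for all $s>0$.

\subsection{Muckenhoupt weights}
Let $\mm h(z)=\sup_{Q\ni z}\fint_Q|h|$, the supremum being over all cylinders. As in \cite{AB}, $A_\sigma$ denotes the strong Muckenhoupt class, defined by the finiteness of
\[
[w]_\sigma=\sup_Q\Big(\fint_Qw\Big)\Big(\fint_Qw^{-\frac1{\sigma-1}}\Big)^{\sigma-1}\quad(\sigma>1),\qquad[w]_1=\|\mm w/w\|_{L^\infty}.
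\]
\begin{lemma}\label{weights}
\textup{(i)} If $[w]_1\le W$, there are $\eta,c>0$, depending only on $n$ and $W$, such that $\mm(w^{1+\eta})\le c\,w^{1+\eta}$ a.e.

\textup{(ii)} If $\sigma>1$ and $[w]_\sigma\le W$, then $\mm$ is bounded on $L^\sigma_w(\RR^{n+1})$ with norm at most $C(n,\sigma,W)$.
\end{lemma}
Both facts are classical; see \cite{Gra,CMP}. The first is the reverse H\"older inequality, applied after a dilation of time that makes the given cylinder comparable to a cube. The second is Muckenhoupt's theorem, applied in $x$ and then in $t$.

\subsection{Weak solutions and scaling}
Problem \eqref{main} and conditions \eqref{structure} keep their form under translations, under rotations in $x$, and under the scaling
\begin{equation}\label{scaling}
\tilde u(z)=\frac{u(z^*)}{\la R},\quad\tilde\bff(z)=\frac{\bff(z^*)}\la,\quad\tilde\cA(z,\xi)=\frac{\cA(z^*,\la\xi)}{\la^{p-1}},\qquad z^*=(Rx,\la^{2-p}R^2t).
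\end{equation}
A $(\gamma,S_0)$-vanishing pair becomes $(\gamma,S_0/R)$-vanishing, and the constants $[w]_\sigma$ do not change. Decreasing $S_0$ if necessary, we may therefore assume
\begin{equation}\label{normal}
0\in\Om,\qquad\diam\Om=1,\qquad S_0\le1.
\end{equation}

Let $\bff\in L^p(\Om_T)$. Since $W^{1,p}_0(\Om)\subset L^2(\Om)$, the theory of monotone operators \cite[Chapter III]{Sho} gives a unique weak solution $u\in C([-T,T];L^2(\Om))\cap L^p(-T,T;W_0^{1,p}(\Om))$. We extend $\bff$ by zero, continue $u$ as a solution for $t>T$, and set $u=0$ for $t<-T$ and for $x\notin\Om$. The functions
\[
G=|\nabla u|^p,\qquad F=|\bff|^p
\]
then vanish outside $X:=B_1\times\RR$. Put $y(t)=\int_\Om u^2\,dx$, $e(t)=\int_\Om G\,dx$ and $\phi(t)=\int_\Om F\,dx$. The function $y$ is locally absolutely continuous. Testing with $u$ and using the inequalities of Young and Sobolev, we get
\begin{equation}\label{energy}
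y'+\Lambda_0e\le C\phi,\qquad y\le Ce^{2/p}\qquad\text{a.e. on }\RR,
\end{equation}
with $C=C(\data)$. In particular $G\in L^1(X)$.

\subsection{Intrinsic cylinders}
Let $a=\frac12(2-p)_+$, $b=(p-2)_+$ and $\kappa=p-na-b$. The restriction $p>\frac{2n}{n+2}$ says exactly that $\kappa>0$. For $\la>0$, the metric
\[
d_\la(z,z')=\max\{\la^a|x-x'|,\ \la^{b/2}|t-t'|^{1/2}\}
\]
has the balls $Q_r^\la(z)=Q_{\la^{-a}r,\,\la^{-b}r^2}(z)$. They are cylinders of the form $Q_{\rho,\la^{2-p}\rho^2}$, and $\la^p|Q^\la_r|=2|B_1|\la^\kappa r^{n+2}$. We write $cQ_r^\la(z)=Q^\la_{cr}(z)$ and $K_r^\la(z)=Q_r^\la(z)\cap X$.

For $z\in X$ we have $|Q_{\rho,s}(z)\cap X|\approx\min\{\rho,1\}^ns$, with constants depending only on $n$. Hence, for $\la\le\la'$, $c\ge1$ and $z\in X$,
\begin{gather}
d_\la\le d_{\la'}\le(\la'/\la)^{a+b/2}\,d_\la,\label{metrics}\\
\la^p|K^\la_{cr}(z)|\le C(n)\,c^{n+2}\,(\la/\la')^\kappa\,(\la')^p|K_r^{\la'}(z)|.\label{mass}
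\end{gather}

\section{Main result}\label{sec3}

\begin{theorem}\label{thm}
Let $\frac{2n}{n+2}<p\le q<\infty$ and $W\ge1$. There is $\gamma=\gamma(\data,q,W)>0$ with the following property. If $(\cA,\Om)$ is $(\gamma,S_0)$-vanishing for some $S_0>0$, $[w]_{q/p}\le W$ and $|\bff|\in L^q_w(\Om_T)$, then \eqref{main} has a unique weak solution, and
\[
\int_{\Om_T}|\nabla u|^qw\,dz\le C\int_{\Om_T}|\bff|^qw\,dz,\qquad C=C(\data,q,W,\diam\Om/S_0).
\]
\end{theorem}

This gives \cite[Theorem 3.3]{AB}, where the right-hand side is $C(\int_{\Om_T}|\bff|^qw+1)^{\vartheta_0}$, with $\vartheta_0=1$ and without the additive constant.

\begin{remark}
In \cite{AB} the weight is fixed before $\gamma$ is chosen, but is not listed among the parameters of $\gamma$. The example of Meyers \cite{Mey} shows that this dependence is necessary. Let $n=p=2$, $\Om=B_1$ and $\cA(x,\xi)=\nu^2\xi+(1-\nu^2)|x|^{-2}\langle x,\xi\rangle x$. Given $\gamma$ and $q$, this pair is $(\gamma,S_0)$-vanishing when $S_0$ is small and $\nu<1$ is close to $1$, and then $w=|x|^{q(1-\nu)-2}\in A_1$. The function $U=|x|^{\nu-1}x_1$ solves $\dv\cA(x,\nabla U)=0$. Take $\psi\in C_c^\infty(B_1)$ equal to $1$ near $0$, and put $u=(t+T)\psi U$. Then $u_t-\dv\cA(x,\nabla u)$ is bounded, so it equals $\dv\bff$ for a bounded $\bff$. But $|\nabla u|^qw\gtrsim(t+T)^q|x|^{-2}$ near $x=0$, which is not integrable.
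\end{remark}

\section{Comparison estimates}\label{sec4}

\subsection{Approximation at the natural exponent}
The following is \cite[Proposition 2.5 and Corollary 2.12]{BD}; see also \cite[Section 3]{BOR}. The normalization \eqref{normal} is not assumed in it. Write $U_r=(\Om\cap B_r)\times I_{r^2}$.

\begin{lemma}[\cite{BOR,BD}]\label{approx}
There is $N_0=N_0(\data)\geq1$ such that, for each $\ve>0$, the following holds with some $\delta=\delta(\data,\ve)>0$. Let $(\cA,\Om)$ be $(\delta,6)$-vanishing, and suppose that
\[
B_5\subset\Om\qquad\text{or}\qquad B_5\cap\{x_n>0\}\subset\Om\cap B_5\subset\{x_n>-12\delta\}.
\]
Let $u$ be a weak solution of \eqref{main} on a time interval containing $I_{25}$, with $\fint_{U_5}(|\nabla u|^p+\delta^{-1}|\bff|^p)\le1$. Then there is a vector field $V$ on $U_3$ such that $|V|\le N_0$ and $\fint_{U_3}|\nabla u-V|^p\le\ve$.
\end{lemma}

\begin{remark}
As in \cite{BOR,BD,AB}, we apply the lemma to rescalings of $\cA$, so it matters that $\delta$ depends on $\cA$ only through $\data$. The one step of \cite{BD} that uses compactness, the passage to a half ball, can be made quantitative. Let $h$ be the solution of the frozen equation $h_t=\dv\bar\cA(t,\nabla h)$ in $U_4$ from \cite[Lemma 2.8]{BD}, and let $\psi=\min\{1,(x_n)_+/\delta\}$. By higher integrability \cite[Proposition 2.6]{BD}, the $L^p$ norm of $\nabla h$ on the strip $|x_n|\le12\delta$ is locally $O(\delta^c)$. Poincar\'e's inequality across the strip then bounds by a power of $\delta$ both the local $L^p$ norm of $\nabla(\psi h)-\nabla h$ and the norm of
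\[
(\psi h)_t-\dv\bar\cA(t,\nabla(\psi h))=\dv\big[\psi\bar\cA(t,\nabla h)-\bar\cA(t,\nabla(\psi h))\big]-\langle\bar\cA(t,\nabla h),\nabla\psi\rangle
\]
in $L^{p'}_tW_x^{-1,p'}$ of $U_{7/2}\cap\{x_n>0\}$. Let $v$ solve the frozen equation in this half cylinder with the boundary values of $\psi h$. By monotonicity, $V=\nabla v$, extended by zero, is close to $\nabla h$. Since $v=0$ on $\{x_n=0\}$, the boundary Lipschitz estimate of \cite{Lie} bounds $V$ on $U_3$, as in \cite{BD}.
\end{remark}

We use Lemma \ref{approx} in the following rescaled form.

\begin{corollary}\label{cor}
There is $N=N(\data)\ge1$ such that, for each $\ve>0$, the following holds with some $\delta=\delta(\data,\ve)\in(0,1)$. If $(\cA,\Om)$ is $(\delta,S_0)$-vanishing and $Q=Q_r^\la(z)$ with $z\in\Om\times\RR$, $\la\ge1$ and $20r\le S_0$, then
\[
\int_{20Q}(G+\delta^{-1}F)\le\la^p|Q|\qquad\Longrightarrow\qquad\int_{Q\cap\{G>N\la^p\}}G\le\ve\la^p|Q|.
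\]
\end{corollary}
\begin{proof}
By \eqref{scaling} we may assume $z=0$, $\la=r=1$ and $S_0\ge20$. If $B_2\subset\Om$, apply Lemma \ref{approx}, rescaled so that $B_2$ plays the role of $B_5$. Otherwise pick $\bar x\in\partial\Om\cap B_2$, take the coordinate directions of Definition \ref{vanishing}(ii) at $\bar x$ with $\rho=11$, and let $B_{10}(\bar x+11\delta e_n)$ play that role, with $\delta\le1/11$.

In both cases the set corresponding to $U_5$ lies in $20Q$ and has measure at least $|Q|$, and the set corresponding to $U_3$ contains $Q\cap(\Om\times\RR)$. Where $|\nabla u|>2N_0$ we have $|\nabla u|\le2|\nabla u-V|$. The claim follows with $N=(2N_0)^p$, after renaming $\ve$.
\end{proof}

\subsection{A tail estimate on intrinsic cylinders of any size}

\begin{lemma}\label{tail}
For each $m\ge1$ there is $\gamma=\gamma(\data,m)>0$ with the following property. Let $(\cA,\Om)$ be $(\gamma,S_0)$-vanishing, and let $Q=Q_r^\la(z)$, with $z\in X$ and $\la,r>0$, satisfy $\fint_{2Q\cap X}(G+F)\le\la^p$. Then for all $M\ge1$,
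\[
\int_{Q\cap\{G>M\la^p\}}G\le CM^{-m}\la^p|2Q\cap X|+C\int_{2Q}F,\qquad C=C(\data,m,S_0).
\]
\end{lemma}

\begin{proof}
By \eqref{scaling} with $R=1$, we may assume $\la=1$.

\medskip\noindent\textbf{Step 1: $r\le2$.} Here $|2Q\cap X|\approx r^{n+2}$, so it suffices to prove that, for any $L>0$,
\begin{equation}\label{small}
\int_{2Q}(G+F)\le Lr^{n+2}\quad\Longrightarrow\quad\int_{Q\cap\{G>M\}}G\le C_LM^{-m}r^{n+2}+C\int_{2Q}F.
\end{equation}
Put $D=2\cdot20^{n+2}N$, enlarging $N$ so that $D^{\kappa/p}\ge2^{n+2}$. Define $\ve$ by $2\cdot100^{n+2}\ve=D^{-m}$, and let $\gamma=\delta$ be given by Corollary \ref{cor}. With $\ell_0\ge1$ to be chosen, set $H=G+\delta^{-1}F$ and, for $j\ge0$,
\[
\ell_j=D^j\ell_0,\qquad\la_j^p=2\cdot20^{n+2}\ell_j,\qquad r_j=(1+2^{-j}S_0)r,\qquad E_j=Q^1_{r_j}(z)\cap\{G>\ell_j\}.
\]
Thus $N\la_j^p=\ell_{j+1}$, and $\Delta_j:=r_j-r_{j+1}=2^{-j-1}S_0r\le S_0$.

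Let $\zeta\in E_{j+1}$. Since $\la_j\geq1$, we have $Q_\varrho^{\la_j}(\zeta)\subset Q^1_{r_j}(z)\subset2Q$ for $\varrho\le\Delta_j$. For $\Delta_j/100\le\varrho\le\Delta_j$,
\[
\frac1{\ell_j}\fint_{Q^{\la_j}_\varrho(\zeta)}H\le\frac{CL\,r^{n+2}}{\la_j^\kappa\,\Delta_j^{n+2}}\le CL\,2^{j(n+2)}\ell_j^{-\kappa/p}\le CL\,\ell_0^{-\kappa/p}\le1,
\]
provided that $\ell_0=\ell_0(\data,m,S_0,L)$ is large. For a.e.\ $\zeta\in E_{j+1}$, the mean of $H$ tends to $H(\zeta)>2\ell_j$ as $\varrho\to0$. So there is a largest $\varrho<\Delta_j/100$ for which $P=Q_\varrho^{\la_j}(\zeta)$ satisfies $\fint_PH=2\ell_j$. Splitting $P$ according to whether $G>\ell_j$, we get
\[
\ell_j|P|\le\int_{P\cap E_j}G+\delta^{-1}\int_PF.
\]
By maximality, $\int_{100P}H\le2\ell_j|100P|=\la_j^p|5P|$. Corollary \ref{cor}, applied to $5P$, gives
\[
\int_{5P\cap E_{j+1}}G\le\ve\la_j^p|5P|=D^{-m}\ell_j|P|.
\]
Vitali's lemma in the metric $d_{\la_j}$ selects disjoint cylinders $P$ such that the $5P$ cover almost all of $E_{j+1}$. Summing over them,
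\[
\int_{E_{j+1}}G\le D^{-m}\Big(\int_{E_j}G+\delta^{-1}\int_{2Q}F\Big).
\]
Since $D^{-m}\le\frac12$, induction gives $\int_{E_j}G\le D^{-mj}Lr^{n+2}+\delta^{-1}\int_{2Q}F$. This proves \eqref{small} for $\ell_j\le M<\ell_{j+1}$. For $M<\ell_0$, the conclusion of \eqref{small} follows from its hypothesis.

\medskip\noindent\textbf{Step 2: $r>2$.} After a translation in time, $2Q\cap X=B_1\times I_{4r^2}$. By the hypothesis and the second inequality in \eqref{energy}, there is $t_*\in(-4r^2,-2r^2)$ with $y(t_*)\le C_0=C_0(\data)$. Put $g=\phi+e\chi_{\{y>C_0\}}$. We multiply the first inequality in \eqref{energy} by $\chi_{\{y>C_0\}}$ and by $\chi_{\{y\le C_0\}}$. This turns $y'$ into the derivative of $(y-C_0)_+$ and of $\min\{y,C_0\}$, respectively. Integrating the former from $t_*$, and the latter over any bounded interval $J$, we obtain
\begin{equation}\label{long}
\int_{I_{2r^2}}g\,dt\le C\int_{2Q}F,\qquad\int_J(e+\phi)\,dt\le C_1\Big(1+\int_Jg\,dt\Big).
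\end{equation}
Take $J=I_4(k)$, where $k$ is an integer with $|k|\le r^2$. If $\int_Jg\le1$, then \eqref{small} applies to $B_1\times I_1(k)$ with $L=2C_1$. If not, then $\int_Je\le2C_1\int_Jg$. In both cases
\[
\int_{(B_1\times I_1(k))\cap\{G>M\}}G\le CM^{-m}+C\int_{I_4(k)}g\,dt.
\]
There are at most $3r^2$ such integers. The intervals $I_1(k)$ cover $I_{r^2}$, while the $I_4(k)$ lie in $I_{2r^2}$ and overlap at most eight times. Summing over $k$ and using the first part of \eqref{long} finishes the proof.
\end{proof}

\section{Covering arguments}\label{sec5}

The next lemma does not involve the equation.

\begin{lemma}\label{cover}
Let $O\subset X$ be nonempty, open and bounded, and let $H\in L^1(O)$ satisfy $\inf_OH>0$. Then $O$ is covered by countably many cylinders $Q_i=Q^{\la_i}_{r_i}(z_i)$, $z_i\in O$, such that, with $P_i=2Q_i\cap X$,
\begin{itemize}
\item[\textup{(i)}] $P_i\subset O$, and $5Q_i$ meets $X\setminus O$;
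\item[\textup{(ii)}] $\fint_{P_i}H=\la_i^p$;
\item[\textup{(iii)}] $\sum_i\int_{P_i}H\le C(n,p)\int_OH$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $d\mu=H\,dz$.

\medskip\noindent\textbf{Step 1: a cylinder at each point.} Fix $z\in O$ and put $r(\la)=\frac14d_\la(z,X\setminus O)>0$. By \eqref{metrics}, this function is continuous and nondecreasing. Hence
\[
\la\longmapsto\frac{\mu(K^\la_{2r(\la)}(z))}{\la^p|K^\la_{2r(\la)}(z)|}
\]
is continuous. It exceeds $1$ when $\la^p<\inf_OH$. It tends to $0$ as $\la\to\infty$, because the numerator is at most $\mu(O)$ and, by \eqref{mass}, the denominator is at least $c\la^\kappa|K^1_{2r(1)}(z)|$ for $\la\geq1$. Choose $\la_z$ where the quotient equals $1$, and put $r_z=r(\la_z)$. Then $Q^{\la_z}_{r_z}(z)$ satisfies (i) and (ii), and
\begin{equation}\label{whitney}
2r_z<d_{\la_z}(\zeta,X\setminus O)<6r_z\qquad\text{for all }\zeta\in K^{\la_z}_{2r_z}(z).
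\end{equation}

\noindent\textbf{Step 2: selection within one level.} Say that $z$ has level $k\in\mathbb Z$ if $2^k\le\la_z<2^{k+1}$. Fix $k$ and let $d=d_{2^{k+1}}$. For points of level $k$ we have $d_{\la_z}\le d\le Cd_{\la_z}$, and the radii $r_z$ are bounded. Vitali's lemma selects countably many of these points, $z_i$, such that the $d$-balls of radius $r_{z_i}/5$ about them are disjoint, and those of radius $r_{z_i}$ cover all points of level $k$. The latter balls lie in the cylinders $Q_i=Q^{\la_{z_i}}_{r_{z_i}}(z_i)$.

If a point $\zeta$ lies in several $P_i$ of level $k$, then by \eqref{whitney} their radii are all comparable to $d(\zeta,X\setminus O)$. Comparing the volumes of the disjoint balls shows that \emph{the sets $P_i$ of one level overlap at most $C(n,p)$ times}. The cylinders selected at all levels together cover $O$.

\medskip\noindent\textbf{Step 3: lower levels carry little mass.} Let $P_i$ have level $k$. Suppose that $P_j$ has level $l<k$ and meets $P_i$ at a point $\zeta$. By \eqref{whitney} and \eqref{metrics},
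\[
2r_j<d_{\la_j}(\zeta,X\setminus O)\le d_{\la_i}(\zeta,X\setminus O)<6r_i.
\]
Since $d_{2^l}\le d_{\la_j}\le d_{\la_i}$, it follows that $P_j\subset K^{2^l}_{14r_i}(z_i)$. We sum over all such $P_j$ of level $l$, using (ii), their bounded overlap and \eqref{mass}:
\[
\sum_j\mu(P_j)=\sum_j\la_j^p|P_j|\le C\,2^{lp}\,|K^{2^l}_{14r_i}(z_i)|\le C\,2^{-\kappa(k-l)}\la_i^p|P_i|=C\,2^{-\kappa(k-l)}\mu(P_i).
\]
Choose an integer $k_0=k_0(n,p)\geq1$ with $C\sum_{\nu\ge k_0}2^{-\kappa\nu}\le\frac12$. Let $P_i'$ be what remains of $P_i$ after removing all $P_j$ of level at most $k-k_0$. Then $\mu(P_i')\ge\frac12\mu(P_i)$.

Two sets $P_i'$ and $P_j'$ are disjoint if their levels differ by $k_0$ or more. So the sets $P_i'$ overlap at most $Ck_0$ times, and $\sum_i\mu(P_i)\le2\sum_i\mu(P_i')\le C\mu(O)$.
\end{proof}

Combining Lemmas \ref{tail} and \ref{cover} gives a form of \eqref{idea} with no weight in it.

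\begin{proposition}\label{key}
For each $\alpha\in[\frac12,1)$ there is $\gamma=\gamma(\data,\alpha)>0$ with the following property. If $(\cA,\Om)$ is $(\gamma,S_0)$-vanishing, then for every measurable $E\subset X$ and every $\theta\in(0,1)$,
\[
\int_EG\le C\,\theta^\alpha\int_{\{\mm\chi_E>\theta\}}(G+\theta^{-1}F),\qquad C=C(\data,\alpha,S_0).
\]
\end{proposition}

\begin{proof}
Take $\gamma$ from Lemma \ref{tail} with $m=\alpha/(1-\alpha)$. By monotone convergence we may assume that $E\subset B_1\times I_S$ for some $S$, and that $|E|>0$. The set $O=X\cap\{\mm\chi_E>\theta\}$ is open and contains almost all of $E$. It is bounded, since a cylinder $Q_{\rho,s}$ in which $E$ has density greater than $\theta$ meets $E$ and has $s<S/\theta$. Apply Lemma \ref{cover} with $H=G+\theta^{-1}F+\ve$, where $\ve>0$.

Let $R_i=5Q_i$ if the spatial radius of $5Q_i$ is at most $2$, and let $R_i=5Q_i\cap X$ otherwise. In both cases $R_i$ is a cylinder with $|R_i|\le C|P_i|$, and it contains a point where $\mm\chi_E\le\theta$. Hence
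\[
|E\cap Q_i|\le|E\cap R_i|\le C\theta|P_i|.
\]
By (ii), Lemma \ref{tail} applies to $Q_i$, and $\int_{2Q_i}F\le\theta\int_{P_i}H$. With $M=\theta^{\alpha-1}$ we get
\[
\int_{E\cap Q_i}G\le M\la_i^p|E\cap Q_i|+\int_{Q_i\cap\{G>M\la_i^p\}}G\le C(M\theta+M^{-m}+\theta)\int_{P_i}H\le C\theta^\alpha\int_{P_i}H.
\]
Sum over $i$ using (iii), and let $\ve\to0$.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec6}

The $A_{q/p}$ condition and H\"older's inequality give $L^q_w(\Om_T)\subset L^p(\Om_T)$, so the weak solution exists and is unique. We use the normalization and the extension of Section \ref{sec2}, and prove the estimate on all of $X$.

\medskip\noindent\textbf{Case $q=p$.} Take $\eta$ and $c$ from Lemma \ref{weights}(i), and take $\gamma$ from Proposition \ref{key} with $\alpha=(1+\eta/2)/(1+\eta)$. Thus $\gamma$ depends only on $\data$ and $W$. Let $\Gamma>1$ be so large that $\theta:=c\,\Gamma^{-1-\eta}<1$. For $\tau>0$ and $E=X\cap\{w>\Gamma\tau\}$, we have
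\[
\mm\chi_E\le(\Gamma\tau)^{-1-\eta}\mm(w^{1+\eta})\le\theta\,(w/\tau)^{1+\eta}\qquad\text{a.e.}
\]
So $\{\mm\chi_E>\theta\}\subset\{w>\tau\}$ up to a null set, and Proposition \ref{key} gives \eqref{idea}:
\[
\int_{\{w>\Gamma\tau\}}G\le C\,\Gamma^{-1-\eta/2}\int_{\{w>\tau\}}(G+\theta^{-1}F),
\]
with $C$ independent of $\Gamma$ and $\tau$. Integrating over $0<\tau<k$ and multiplying by $\Gamma$, we find
\[
\int_XG\min\{w,k\}\le\int_XG\min\{w,\Gamma k\}\le C\,\Gamma^{-\eta/2}\int_X(G+\theta^{-1}F)\min\{w,k\}.
\]
These integrals are finite, because $G,F\in L^1(X)$. Fix $\Gamma$ with $C\Gamma^{-\eta/2}\le\frac12$, absorb the term containing $G$, and let $k\to\infty$. This yields
\begin{equation}\label{endpoint}
\int_XGw\le C(\data,W,S_0)\int_XFw\qquad\text{whenever }[w]_1\le W.
\end{equation}

\noindent\textbf{Case $q>p$.} Let $\sigma=q/p$, and let $Y$ be the space $L^{\sigma'}(\RR^{n+1})$ with the weight $w^{1-\sigma'}$. This weight lies in $A_{\sigma'}$, with constant at most $W^{\sigma'-1}$. By Lemma \ref{weights}(ii), the norm of $\mm$ on $Y$ is at most some $B=B(n,\sigma,W)$. Take the $\gamma$ of the previous case, with $2B$ in place of $W$.

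Given $h\ge0$ with $\|h\|_Y=1$, put $v=\sum_{j\ge0}(2B)^{-j}\mm^jh$. Then $h\le v$, $\|v\|_Y\le2$ and $\mm v\le2Bv$, so $[v]_1\le2B$. By \eqref{endpoint} and H\"older's inequality,
\[
\int_XGh\le\int_XGv\le C\int_XFv\le2C\,\|F\|_{L^\sigma_w}.
\]
Taking the supremum over $h$ gives $\|G\|_{L^\sigma_w}\le2C\|F\|_{L^\sigma_w}$. Since $F$ vanishes outside $\Om_T$, this is the asserted estimate. \qed

\end{document}
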